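\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathcal R}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\ten}{\otimes}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}

\begin{document}
\title[Complete log-Sobolev inequalities via majorization]{Complete logarithmic Sobolev inequalities via majorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brannan, Gao and Junge proved that $\la$-Fisher monotonicity and a finite completely bounded return time give a modified log-Sobolev inequality for a symmetric quantum Markov semigroup, and that the complete version holds as well. We give a short proof from the definitions, with the same constant, for every real $\la$ and every finite von Neumann algebra. It uses the Cauchy--Schwarz inequality, the spectral theorem and calculus. It needs no operator space duality, no data processing inequality and no noncommutative transport. A separate argument shows that for $\la\le 0$ Fisher monotonicity can be dropped without any loss in the constant.
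\end{abstract}
\maketitle

\section{Introduction}

A lower bound $\la$ on Ricci curvature controls the Fisher information along the heat flow:
\begin{equation}\label{FM}
I(T_s\rho)\le e^{-2\la s}I(\rho),\qquad s\ge 0 .
\end{equation}
For $\la>0$, integrating over all times gives the logarithmic Sobolev inequality of Bakry and \'Emery \cite{BE}. For $\la\le 0$ that integral diverges, and one also needs to know how quickly the flow mixes. In this paper we give an elementary proof of a theorem of Brannan, Gao and Junge \cite{BGJ} which combines these two kinds of information for quantum Markov semigroups.

Ricci curvature bounds for quantum Markov semigroups were developed by Carlen and Maas \cite{CM} and by Wirth \cite{Wirth}. The inequality they lead to is the modified log-Sobolev inequality (MLSI). Its complete version (CLSI), introduced by Gao, Junge and LaRacuente \cite{GJL}, asks for one constant that survives the addition of any auxiliary system. It is stable under tensor products, but it forces one to work with non-ergodic semigroups. For these, the classical route from mixing times to log-Sobolev inequalities through hypercontractivity \cite{DSC} is not available. The following theorem replaces it. The definitions are recalled in Section \ref{prelim}.

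\begin{theorem}[{\cite[Theorems 1.1 and 3.6]{BGJ}}; cf.\ Theorem \ref{main}]\label{intro1}
Let $T_t$ be a symmetric quantum Markov semigroup on a finite von Neumann algebra. Assume that
\begin{enumerate}
\item[i)] $T_t$ is $\la$-Fisher monotone, that is, \eqref{FM} holds, for some $\la\in\mathbb R$;
\item[ii)] the CB-return time $t_{cb}$ is finite.
\end{enumerate}
Then $T_t$ satisfies $\kappa(\la,t_{cb})$-MLSI, where
\[
\kappa(\la,t)=\frac{\la}{2(1-e^{-2\la t})}\quad(\la\ne0),\qquad \kappa(0,t)=\frac1{4t}.
\]
If $T_t$ is completely $\la$-Fisher monotone, it satisfies $\kappa(\la,t_{cb})$-CLSI.
\end{theorem}

We keep one idea from \cite{BGJ}: half of the relative entropy is lost by time $t_{cb}$. The original proof rests on three bodies of theory. It converts the norm bound into an order bound by \cite[Lemma 3.15]{GJL}, an extension to bimodule maps of the operator space duality between maps and kernels. It obtains the halving from convexity and the data processing inequality for quantum relative entropy. Finally, it discretizes time and applies a finite-difference form of \eqref{FM}, which is derived using a noncommutative derivation, results from the transport theory of \cite{Wirth} and approximation lemmas for the entropy.

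None of these is needed. Let $E$ be the conditional expectation onto the fixed points, and let $t$ be a time at which the norm bound holds. One application of Cauchy--Schwarz shows that $2T_t-E$ is a positive map. Applying this map to a spectral projection of $T_t\rho$ gives
\begin{equation}\label{level}
2\,\tau\big((T_t\rho-r)_+\big)\le \tau\big((\rho-r)_+\big)+\tau\big((E\rho-r)_+\big),\qquad r\in\mathbb R .
\end{equation}
Now integrate \eqref{level} in $r$ and \eqref{FM} in $s$. This is the whole proof, and it is written out in Sections \ref{s31} and \ref{s32}. Since \eqref{level} compares only spectra, the logarithm plays no special role, and the argument applies to every smooth convex entropy (Remark \ref{convex}).

The individual tools are classical. Splitting off a multiple of the equilibrium map is Doeblin's device; see \cite{Rag} for its use in entropy contraction. Testing with the functions $(x-r)_+$ is the majorization method of Hardy, Littlewood and P\'olya \cite{HLP}, and the resulting Lemma \ref{mid} is a form of Jensen's trace inequality \cite{Petz}. The normalization in Lemma \ref{order} is standard, and is used for the same purpose in \cite[Remark 3.6]{LWW}. Our point is that these tools suffice.

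A second approach was found later by Gao, Junge, LaRacuente and Li \cite{GJLL}. With no curvature assumption, they proved CLSI with constant $1/(2t')$, where $t'$ is the first time at which $0.9E\le_{cp}T_t\le_{cp}1.1E$. Related results under spectral gap hypotheses, without trace symmetry, appear in \cite{GG,GW,LWW}. These arguments need more than the one above, and they do not give the constant $\kappa(\la,t_{cb})$. In Section \ref{s33} we show that the method of \cite{GJLL} reaches exactly $\kappa(0,t_{cb})$ once its comparison of relative entropies is replaced by a short argument based on Lemma \ref{mid}.

\begin{theorem}[cf.\ Theorem \ref{free}]\label{intro2}
A symmetric quantum Markov semigroup with finite CB-return time satisfies $\frac1{4t_{cb}}$-CLSI.
\end{theorem}

\noindent Since $\kappa(\la,t)\le \frac1{4t}$ for $\la\le0$, hypothesis i) of Theorem \ref{intro1} is redundant in that range. The proof of Theorem \ref{intro1} does not use Section \ref{s33}. Section \ref{ex} contains two examples.

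\section{Preliminaries}\label{prelim}

\subsection{Entropy and relative entropy}
Let $\M$ be a von Neumann algebra with a normal faithful tracial state $\tau$, and let $\|x\|_p=\tau(|x|^p)^{1/p}$. We write $S_B(\M)$ for the set of positive invertible $\rho\in\M$ with $\tau(\rho)=1$. For $\rho,\si\in S_B(\M)$ put
\[
H(\rho)=\tau(\rho\log\rho),\qquad D(\rho\|\si)=H(\rho)-\tau(\rho\log\si).
\]
Let $E$ be the trace preserving conditional expectation onto a von Neumann subalgebra $\N$. Because $\log E\rho\in\N$,
\[
D(\rho\|\N):=D(\rho\|E\rho)=H(\rho)-H(E\rho).
\]
A linear map $\Psi$ on $\M$ is \emph{symmetric} if $\tau(x\Psi(y))=\tau(\Psi(x)y)$ for all $x,y$. A positive unital symmetric map preserves the trace and all scalar bounds $m\le x\le M$. It therefore maps $S_B(\M)$ into itself.

\subsection{Quantum Markov semigroups}
A \emph{symmetric quantum Markov semigroup} is a weak$^*$-continuous semigroup $(T_t)_{t\ge0}$ of normal, unital, completely positive, symmetric maps on $\M$. We use the standard setting of \cite{DL} and \cite[Section 2.2]{BGJ}. The maps extend to a strongly continuous semigroup $e^{-tA}$ of self-adjoint contractions on $L_2(\M)$. The fixed points form a von Neumann subalgebra $\N$, whose conditional expectation satisfies $T_tE=ET_t=E$. Both $T_t$ and $E$ are $\N$-bimodule maps. We abbreviate $\rho_t=T_t\rho$.

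Let $\R$ be another von Neumann algebra with a normal faithful tracial state. Every normal completely positive map $\Psi$ on $\M$ induces a normal completely positive map $\id_\R\ten\Psi$ on $\R\overline\ten\M$. In particular $\id_\R\ten T_t$ is a symmetric quantum Markov semigroup, and $\id_\R\ten E$ is the conditional expectation onto its fixed points.

\subsection{Modified logarithmic Sobolev inequalities}
The \emph{Fisher information} of $\rho\in S_B(\M)\cap\dom(A)$ is $I(\rho)=\tau\big((A\rho)\log\rho\big)$. Fix any class $\mathcal D\subset S_B(\M)\cap\dom(A)$ of test densities, for instance the class $S_B(\mathcal A_0)$ used in \cite{BGJ}. The choice does not matter, because we argue with one density at a time.

\begin{defi}
The semigroup is \emph{$\la$-Fisher monotone} if \eqref{FM} holds for all $\rho\in\mathcal D$. It satisfies \emph{$\alpha$-MLSI} if $2\alpha D(\rho\|\N)\le I(\rho)$ for all $\rho\in\mathcal D$. It is \emph{completely $\la$-Fisher monotone}, respectively satisfies \emph{$\alpha$-CLSI}, if $\id_\R\ten T_t$ has the corresponding property for every $\R$.
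\end{defi}

The conditional $L_1$-norm of $x\in\M$ is
\[
\|x\|_{L_\infty^1(\N\subset\M)}=\sup\big\{\|axb\|_1: a,b\in L_2(\N),\ \|a\|_2=\|b\|_2=1\big\}.
\]
Its matrix norms are those of the inclusions $M_n(\N)\subset M_n(\M)$. We call $t$ a \emph{return time} if
\begin{equation}\label{return}
\|T_t-E:L_\infty^1(\N\subset\M)\to L_\infty(\M)\|_{cb}\le \tfrac12 .
\end{equation}
The \emph{CB-return time} $t_{cb}$ is the infimum of the return times. If $t_{cb}=0$, we read $1/\kappa(\la,t_{cb})$ as $0$.

\section{Fisher monotonicity and CB-return time}

\subsection{Fisher information along the semigroup}\label{s31}
We start with the usual formula for the loss of entropy.

\begin{lemma}\label{deb}
For $\rho\in S_B(\M)\cap\dom(A)$, the function $s\mapsto I(\rho_s)$ is continuous, and $H(\rho)-H(\rho_t)=\int_0^tI(\rho_s)\,ds$.
\end{lemma}

\begin{proof}
All $\rho_s$ have spectrum in one interval $[m,M]\subset(0,\infty)$. The path $s\mapsto\rho_s$ is $C^1$ in $L_2(\M)$, with derivative $-A\rho_s=-T_sA\rho$. For a polynomial $q$, the product rule and the trace property give
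\[
\tau(q(\rho))-\tau(q(\rho_t))=\int_0^t\tau\big((A\rho_s)\,q'(\rho_s)\big)\,ds ,
\]
with a continuous integrand. Let $q$ tend to $x\log x-x$ in $C^1[m,M]$. Since $\|A\rho_s\|_2\le\|A\rho\|_2$, the integrands converge uniformly to $I(\rho_s)$.
\end{proof}

\subsection{Return time and majorization}\label{s32}

\begin{lemma}\label{order}
If $t$ is a return time, then the maps $\Psi_\pm=E\pm2(T_t-E)$ are completely positive.
\end{lemma}

\begin{proof}
Let $x\ge0$ and $\delta>0$. Put $c=(Ex+\delta)^{1/2}\in\N$ and $y=c^{-1}xc^{-1}$, so that $y\ge0$ and $Ey\le1$. For unit vectors $a,b\in L_2(\N)$, Cauchy--Schwarz gives
\[
\|ayb\|_1^2\le\|ay^{1/2}\|_2^2\,\|y^{1/2}b\|_2^2=\tau(a^*a\,Ey)\,\tau(bb^*Ey)\le1 .
\]
By \eqref{return}, $\pm2(T_t-E)y\le1$. Multiplying by $c$ on both sides and using the bimodule property, we get $\pm2(T_t-E)x\le Ex+\delta$. Letting $\delta\to0$ shows that $\Psi_\pm$ are positive. The same argument applies to $\id_{M_n}\ten T_t$ for every $n$.
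\end{proof}

\begin{lemma}\label{mid}
Let $\Psi$ be positive, unital and symmetric. Let $\rho,\si\in S_B(\M)$ and $\om=\frac12(\Psi\rho+\si)$. Then $2H(\om)\le H(\rho)+H(\si)$.
\end{lemma}

\begin{proof}
If $x=x^*$ and $0\le a\le1$, then $\tau(ax)\le\tau(ax_+)\le\tau(x_+)$. Let $p$ be the spectral projection of $\om$ for $(r,\infty)$. Since $0\le\Psi(p)\le1$,
\begin{align*}
2\,\tau\big((\om-r)_+\big)&=\tau\big(\Psi(p)(\rho-r)\big)+\tau\big(p(\si-r)\big)\\
&\le\tau\big((\rho-r)_+\big)+\tau\big((\si-r)_+\big).
\end{align*}
Choose $m>0$ with $\rho,\si,\om\ge m$, and integrate against $dr/r$ over $[m,\infty)$. For each $\eta\in\{\rho,\si,\om\}$, the spectral theorem gives
\[
\int_m^\infty\tau\big((\eta-r)_+\big)\frac{dr}r=H(\eta)+m-1-\log m .
\]
The constants cancel, and the claim follows.
\end{proof}

We can now prove Theorem \ref{intro1}.

\begin{theorem}\label{main}
Let $T_t$ be a symmetric quantum Markov semigroup with $t_{cb}<\infty$, and let $\la\in\mathbb R$. If $T_t$ is $\la$-Fisher monotone, it satisfies $\kappa(\la,t_{cb})$-MLSI. If it is completely $\la$-Fisher monotone, it satisfies $\kappa(\la,t_{cb})$-CLSI.
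\end{theorem}

\begin{proof}
Let $t$ be a return time and $\rho\in\mathcal D$. The map $\Psi_+=2T_t-E$ is unital and symmetric, and it is positive by Lemma \ref{order}. As $\rho_t=\frac12(\Psi_+\rho+E\rho)$, Lemma \ref{mid} gives $2H(\rho_t)\le H(\rho)+H(E\rho)$. By Lemma \ref{deb} and \eqref{FM},
\begin{align*}
D(\rho\|\N)\le2\big(H(\rho)-H(\rho_t)\big)&=2\int_0^tI(\rho_s)\,ds\\
&\le2I(\rho)\int_0^te^{-2\la s}ds=\frac{I(\rho)}{2\kappa(\la,t)} .
\end{align*}
Let $t$ tend to $t_{cb}$ through return times. For the complete version, note that $\Psi_+$ is normal and completely positive. Hence $\id_\R\ten\Psi_+$ is positive, and the same lines apply to $\id_\R\ten T_t$.
\end{proof}

\begin{rem}\label{convex}
Let $\varphi$ be any convex $C^2$ function on $(0,\infty)$, not necessarily operator convex, and put $I_\varphi(\rho)=\tau\big((A\rho)\varphi'(\rho)\big)$. Suppose that $I_\varphi(\rho_s)\le e^{-2\la s}I_\varphi(\rho)$ for all $s\ge0$. Replacing $dr/r$ by $\varphi''(r)\,dr$ in Lemma \ref{mid}, and letting $q\to\varphi$ in Lemma \ref{deb}, we obtain
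\[
2\kappa(\la,t_{cb})\,\tau\big(\varphi(\rho)-\varphi(E\rho)\big)\le I_\varphi(\rho).
\]
\end{rem}

\subsection{Dropping the curvature hypothesis}\label{s33}
This subsection proves Theorem \ref{intro2}. Here, and only here, we use two standard facts about a normal, unital, completely positive, trace preserving map $\Phi$ and densities $\rho,\om\in S_B(\M)$. They are Choi's inequality $\Phi(\log\om)\le\log\Phi(\om)$ \cite{Choi} and the data processing inequality $D(\Phi\rho\|\Phi\om)\le D(\rho\|\om)$ \cite{Uhl}. The first lemma is the entropy difference argument of \cite[Lemma 2.1]{GJLL}.

\begin{lemma}\label{diff}
For $\rho\in S_B(\M)\cap\dom(A)$ and $t>0$, we have $D(\rho\|\rho_{2t})\le tI(\rho)$.
\end{lemma}

\begin{proof}
For $h>0$ and $\om\in S_B(\M)$, the two facts above give in turn
\[
D(\rho\|T_{2h}\om)\le H(\rho)-\tau(\rho_h\log T_h\om)\le H(\rho)-H(\rho_h)+D(\rho\|\om).
\]
Take $h=t/n$ and $\om=\rho_{2jh}$, and sum over $0\le j<n$. This yields $D(\rho\|\rho_{2t})\le n\big(H(\rho)-H(\rho_{t/n})\big)$. By Lemma \ref{deb}, the right side tends to $tI(\rho)$.
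\end{proof}

The next lemma takes the place of \cite[Lemma 2.3]{GJLL}. The tangent bound in its first step is used in \cite[Lemma 3.4]{LWW}, where it is followed by an estimate involving the subfactor index. Convexity of the second derivative of the entropy is used in \cite[Remark 3.7]{LWW}. We avoid the index by means of the two maps $\Psi_\pm$.

\begin{lemma}\label{compare}
Suppose that $\Psi_\pm=E\pm2(T_t-E)$ are positive. Then $D(\rho\|\N)\le2D(\rho\|\rho_{2t})$ for all $\rho\in S_B(\M)$.
\end{lemma}

\begin{proof}
Put $\si=E\rho$ and $z=2(T_t-E)\rho$, so that $\si\pm z=\Psi_\pm\rho\in S_B(\M)$. Let
\[
R_r=(\si+r)^{-1},\qquad J(x)=\int_0^\infty R_rxR_r\,dr .
\]
The map $J$ is the derivative of the operator concave function $\log$ at $\si$. Hence
\[
\log\rho_{2t}-\log\si\le J(\rho_{2t}-\si)=J\big((T_t-E)^2\rho\big).
\]
The map $T_t-E$ is symmetric, and it commutes with $J$ because $R_r\in\N$. Pairing with $\rho$ gives
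\begin{equation}\label{tangent}
D(\rho\|\N)-D(\rho\|\rho_{2t})\le\tfrac14\,\tau\big(zJ(z)\big).
\end{equation}

Next let $g(s)=H(\si+sz)$ for $|s|\le1$, and put $w_r=R_r^{1/2}zR_r^{1/2}$. Since $\si\pm z$ are positive and invertible, $\|w_r\|<1$. As $\tau(z)=0$, we have $g'(s)=\tau(z\log(\si+sz))$, and therefore
\[
g''(s)=\int_0^\infty\tau\big((z(\si+sz+r)^{-1})^2\big)\,dr=\int_0^\infty\tau\big(w_r^2(1+sw_r)^{-2}\big)\,dr .
\]
The scalar inequality $(1+u)^{-2}+(1-u)^{-2}\ge2$, valid for $|u|<1$, gives $g''(s)+g''(-s)\ge2g''(0)=2\tau(zJ(z))$. Consequently
\[
\tau\big(zJ(z)\big)\le\int_0^1(1-s)\big(g''(s)+g''(-s)\big)\,ds=g(1)+g(-1)-2g(0).
\]
Lemma \ref{mid}, with $\Psi_\pm\rho$ as the second density, shows that $g(\pm1)=H(\Psi_\pm\rho)\le H(\rho)$. Thus $\tau(zJ(z))\le2D(\rho\|\N)$, and \eqref{tangent} finishes the proof.
\end{proof}

\begin{theorem}\label{free}
Let $T_t$ be a symmetric quantum Markov semigroup. If $\Psi_\pm$ are completely positive at a time $t>0$, then the semigroup satisfies $\frac1{4t}$-CLSI. In particular, it satisfies $\frac1{4t_{cb}}$-CLSI whenever $t_{cb}<\infty$.
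\end{theorem}

\begin{proof}
Lemmas \ref{compare} and \ref{diff} give $D(\rho\|\N)\le2tI(\rho)$. They also apply to $\id_\R\ten T_t$, because $\id_\R\ten\Psi_\pm$ are positive. For the last assertion, use Lemma \ref{order} and let $t$ tend to $t_{cb}$ through return times.
\end{proof}

\section{Examples}\label{ex}

\subsection{Heat semigroups}
Consider a compact connected Riemannian manifold with a smooth positive probability density. The kernel $k_t$ of the weighted heat semigroup is bounded for $t>0$, and the generator has a spectral gap \cite{Gri}. Hence $k_t\to1$ uniformly. Once $|k_t-1|\le\frac12$, the maps $\Psi_\pm$ have the nonnegative kernels $1\pm2(k_t-1)$, so they are completely positive. Theorem \ref{free} then gives $\frac1{4t}$-CLSI. This recovers the main application \cite[Theorem 1.2]{BGJ} without the Bochner formula on the Clifford bundle. That curvature is not needed here was first shown in \cite{GJLL}.

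\subsection{The two-point space}
The exponent in \eqref{FM} is that of \cite[Section 3]{BGJ}, where Theorem \ref{intro1} is proved. The introduction of the preprint has $e^{-\la t}$ in its place. For $\la\le0$ that condition implies \eqref{FM}, because $I\ge0$. For $\la>0$ it must be read as a misprint, as the following example shows.

Take $\M=\mathbb C^2$ with the uniform trace and $A=\id-E$, so that $t_{cb}=\log2$. For $\rho=(1+x,1-x)$ we have $I(\rho)=x\artanh x$, and $T_s$ replaces $x$ by $e^{-s}x$. Convexity of $\artanh$ on $[0,1)$ gives $I(\rho_s)\le e^{-2s}I(\rho)$. Theorem \ref{main} yields the constant $\kappa(1,\log2)=\frac23$. The other reading would yield $\kappa(2,\log2)=\frac{16}{15}$. This is impossible, since $I(\rho)\sim x^2$ and $2D(\rho\|\N)\sim x^2$ as $x\to0$.

\end{document}
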